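# Reversal time of a solitary wave in the Ising-type Vicsek model at low noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first reversal time of a solitary wave is determined for the one-dimensional Ising-type Vicsek model with majority rule. The wave consists of $N$ particles started on two adjacent sites, and the coupling $g$ is of order $\ln N$. We prove that the wave reverses at $T=(c_*+o(1))e^{2g}\ln N$ with probability tending to one. The constant $c_*=9.667\ldots$ is obtained in closed form. We also prove that the reversal multiplies the peak amplitude by a factor between 9 and 12. The proof treats the stochastic dynamics directly, including the failed reversals that reshape the front of the wave.

## I. Introduction

Self-propelled particles that align with their neighbors can move collectively [1]. In one dimension, much of the population travels as a solitary wave, which spreads slowly and then turns around abruptly. O'Loan and Evans found this state in a lattice model and measured a reversal time proportional to the logarithm of the system size [2]. Similar reversals occur in related models [3,4]. Benvegnen et al. confirmed the logarithmic law numerically in the active Ising model, and related it to the time at which the leading edge reaches a given slope [5].

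The argument closest to ours is that of O'Loan and Evans. They let the wave spread freely, gather all particles ahead of a site into one counter-moving shock, and ask when this shock can turn the site. This yields a critical steepness and a time of order $\ln N$. As they point out, the argument assumes that spreading and fluctuations can be decoupled, and it does not give the dependence on the noise.

Sakaguchi and Ishibashi introduced a synchronous lattice model, the Ising-type Vicsek model, and measured an average reversal time $37.5e^{2g}$ for $N=5000$ [6]. They reproduced this value from the mean-field decay of a two-site peak, with one fitted threshold. The fit requires a ratio 0.065 between the peak amplitudes before and after a reversal, whereas they measured 0.12.

In this paper, we prove the logarithmic law for the first reversal in that model at low noise, with its exact constant and its dependence on $g$. We also bound the amplitude ratio. The idea of a critical steepness is due to Ref. [2]. The new work is to show that no disturbance passes a steeper front, and that failed attempts cannot protect a gentler one. We know of no earlier proof of the logarithmic law in a flocking model.

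## II. Ising-type Vicsek model and the reversal time

We take the case $\beta=\infty$, $q=1/2$ of Ref. [6], and use the co-moving coordinate $y=t-x$. A right-moving particle then *rests*, and a left-moving particle *jumps* from $y$ to $y+2$. The front of a right-moving wave is at small $y$.

Let $a_y$ and $b_y$ count the particles at $y$ that rested and jumped, respectively, in the last step. Put
$$n_y=a_y+b_y,\qquad \tilde f_y=f_y+\tfrac12(f_{y-1}+f_{y+1}),\qquad h_y=\tilde a_y-\tilde b_y .$$
In the next step each particle at $y$ jumps independently with probability $\epsilon$, $1/2$ or $1-\epsilon$, according as $h_y>0$, $h_y=0$ (a *tie*) or $h_y<0$. Here $\epsilon=1/(1+e^{2g})$.

Initially $N/2$ particles rest at each of $y=0$ and $y=1$, as in the mean-field calculation of Ref. [6]. Let $R_t=\sum_y(a_y-b_y)/N$ and $T=\min\{t:R_t\le0\}$. Define
$$r_c=\frac{2+\sqrt{10}}3=1.7207\ldots,\qquad c_*=\frac{r_c}{r_c-1-\ln r_c}=9.667\ldots\tag{1}$$

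**Theorem.** *Fix any $\gamma\in(0,1)$, and let $N\to\infty$ with $N^{-1/\gamma}\le\epsilon\le N^{-\gamma}$. On the infinite lattice, or on a ring of length $L\ge21\epsilon^{-1}\ln N$,*
$$\frac{T}{e^{2g}\ln N}\to c_*\quad\text{in probability.}$$
*With probability tending to one, there are steps $t_-<T\le t_+$, with $t_+-t_-=O(\ln N)$, such that:*

- *$R_t=1-o(1)$ for $t\le t_-$, and $R_{t_+}=-1+o(1)$;*
- *the ratio of $\max_y n_y$ at $t_+$ to its value at $t_-$ lies between $9-o(1)$ and $12$.*

For $\epsilon=N^{-\gamma}$ this includes rings of fixed density. On all these rings no particle can wind around in the time considered, so we work on the infinite lattice.

The origin of Eq. (1) is as follows. Put $F(y)=n_y+n_{y-2}+\cdots$. If all particles ahead of $y-1$ arrive together at $y-1$ and $y$ as left-movers, the field at $y$ is
$$H(y)=\tilde n_y-F(y-2)-\tfrac12F(y-3).$$
Call $\{2k,2k+1\}$ *cell* $k$. For a profile with $r^k$ particles on each site of cell $k$,
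$$H(2k)=r^{k-1}\frac{3r^2-4r-2}{2(r-1)},\qquad H(2k+1)=r^k\frac{r^2+2r-6}{2(r-1)}.\tag{2}$$
The first expression changes sign at $r_c$, where the second equals $0.279\,r^k$. The front of a freely spreading wave reaches this steepness at $\epsilon t=c_*\ln N$.

## III. Spreading of the solitary wave

Write $\ell=\ln N$, $\tau=\epsilon t\le10\ell$ and $\tau_c=c_*\ell$. Fix $\delta>0$, small both absolutely and compared with $\gamma$. "With high probability" (w.h.p.) means with probability tending to one.

At each step, give each particle an independent uniform variable, and let it jump if this is below its jump probability. A value below $\epsilon$ is a *kick*. A value below $\epsilon$ or above $1-\epsilon$ is an *error*. The *copy* of a particle starts at the same site and jumps only at kicks. The copies are independent, and no particle is ever ahead of its copy.

A site *fires* if $h\le0$ there and at least one particle jumps from it. A particle coincides with its copy until it lies on a firing site.

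The mean number of copies on each site of cell $k$ is binomial. For $\tau\ge1$ and $k=O(\ell)$ it satisfies
$$\nu_k=(1+o(1))\frac N2\frac{e^{-\tau}\tau^k}{k!},\qquad \ln\nu_k=\ell-\tau I(k/\tau)+O(\ln\ell),$$
where $I(v)=1-v+v\ln v$. We call $\tau/k$ the *steepness*, and write $\bar F$ for the mean of $F$ for the copies.

Let $z_\delta(\tau)<\tau$ solve $\tau I(z/\tau)=(1-\delta)\ell$, with $z_\delta=0$ for $\tau\le(1-\delta)\ell$. This curve is convex and nondecreasing, and $\nu=N^{\delta+o(1)}$ on it once it is positive. The steepness on it decreases, and equals $r_c$ at $(1-\delta)\tau_c$. The *layer* consists of the cells $k<z_{4\delta}$. There $k\le0.6\tau$.

We use two standard estimates. Suppose a copy receives $k\le v_0\tau$ kicks in time $\tau$, and let $v>v_0$. The probability that some initial stretch, of any duration $\theta$, contains more than $D+v\theta$ kicks is at most
$$v_0/v\quad(D=0),\qquad Ce^{-cD}\quad(D>0).\tag{3}$$
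The same holds for final stretches, and without conditioning if $v_0=1$. The first bound is the ballot inequality [7]. The second follows from Chernoff's bound for sampling without replacement [8], summed over integer $\theta$. Its constants depend on $v_0$ and $v$.

To exclude the rear tail, fix $\alpha>0$ with $10I(1+\alpha)<\gamma/8$, and set
$$\Gamma(\tau)=\min\{\ell^5\tau,\ \sqrt\ell+(1+\alpha)\tau\}.$$
A site is *inside* if $y\le2\Gamma+1$. A particle is *lost* once its copy has been outside. Let $\sigma$ be the first step at which an inside site in a cell $k\ge z_{2\delta}$ fires.

**Lemma 1.** *The following hold w.h.p.*

*(a) At every step, a site with $n$ particles has $O(\epsilon n+\ell^2)$ errors. Every tie with $n\ge\ell^2$ is balanced, meaning that between $1/3$ and $2/3$ of the particles jump.*

*(b) Errors of particles whose copies are in the layer are at least $\ell^2$ steps apart, both from each other and from integer values of $\tau$.*

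*(c) Up to $\sigma$, we have $R_t=1-o(1)$, and inside sites in cells $k\ge z_{3\delta}$ have $h>0$. Moreover $n_y=(1+o(1))\nu_k$ in the body of the wave, defined as the cells with $z_{3\delta}\le k\le\tau$ or $\nu_k\ge N\ell^{-2}$.*

*Proof.* There are polynomially many steps, so (a) follows from Chernoff's bound. The layer holds at most $N^{5\delta}$ copies. Hence (b) fails with probability $O(N^{10\delta}\epsilon\ell^3)+o(1)$.

By Eq. (3), a particle is lost with probability $O(\ell^{-5})$. Conditioning its copy to be in a cell $\le k$ can only lower this probability, by Harris' inequality. At most $N^{2\delta+o(1)}$ copies ever visit cells below $z_{2\delta}$. All remaining particles coincide with their copies up to $\sigma$. Thus $F=(1+O(\ell^{-5}))\bar F$ from cell $z_{3\delta}-2$ on. Taking differences gives the claim about $n_y$. The claim about $R_t$ follows from (a).

We prove $h>0$ by induction on the step. The rear boundary moves less than one site per step. So the left-movers near the site in question come from inside sites that did not fire, and are due to kicks. In the body they are negligible by (a).

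Behind the body they number $O(\epsilon N+\ell^3)$ in total. For an inside site $y$ there, the cell of $y-1$ has $\nu\ge N^{1-\gamma/4}$. Since $\Gamma$ is concave, the ballot inequality shows that a copy at $y-1$ is not lost with probability at least $1/(2\Gamma+1)$. Hence $a_{y-1}\ge N^{1-\gamma/2}$ and $h_y>0$. ∎

We work on this event from now on. In the layer, the dynamics consists of isolated kicks, each possibly followed by an error-free cascade of firings, called an *avalanche*.

A firing site must be within distance one of a left-mover. The smallest firing site therefore increases at every step, and an avalanche spends only $O(\ell)$ steps inside. During these steps kicks change the occupation numbers in the body negligibly. So (c) remains true after $\sigma$ for sites that the avalanche has not yet reached.

## IV. Avalanches at a steep front

The first firing of an avalanche requires a site with only one resting particle. Later firings may split the avalanche, leave particles behind, or run ahead of it. The following inequality covers all these cases. In this section and the next, $n_y$ and $F$ refer to the configuration just before the kick.

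**Lemma 2.** *Let $\rho\le r_c$ be sufficiently close to $r_c$, and put $s=\sqrt\rho$. Consider an error-free avalanche started by a kick at $y_0$, with arbitrary outcomes of ties, and stopped at any step. Let $K$ be the cell of its largest fired site.*

*Suppose $u_k\ge0$ $(k\le K+1)$ satisfy $u_{k+1}\ge\rho u_k$, and $n_{2k},n_{2k+1}\ge u_k+1$ whenever $u_k>0$. Then the firings decrease $\sum_i s^{-y_i}$, summed over the particles, by at least*
$$\bigl[1-C(r_c-\rho)\bigr](1+s^{-1})\sum_{k\le K}u_k\rho^{-k}+c\,u_K\rho^{-K}-Cs^{-y_0}.\tag{4}$$
*The constants $c,C>0$ are absolute.*

*Proof.* **Records.** Let $y_1<\dots<y_p$ be the successive values of the largest fired site, called *records*. We have $y_1=y_0+2$ and $d_j=y_j-y_{j-1}\in\{1,2,3\}$. Let $B(w)$ be the total number of jumps from $w$, including the kick. Let $e_j$ be the number of left-movers at $y_j+1$ when $y_j$ first fires. Then $e_j=0$ unless $d_j=1$, and we set $e_0=0$.

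Before that step, no site beyond $y_{j-1}$ has fired. The $e_{j-1}$ earlier left-movers are resting at $y_{j-1}+1$. With $y=y_j$, the condition $h_y\le0$ therefore gives
$$\begin{aligned}
d_j=1:&\quad \tilde n_y+2e_{j-1}-e_j\le B(y-2)+\tfrac12B(y-3),\\
d_j=2:&\quad \tilde n_y+e_{j-1}\le B(y-2)+\tfrac12B(y-3),\\
d_j=3:&\quad \tilde n_y\le\tfrac12B(y-3).
\end{aligned}\tag{5}$$
The first line also uses $a_{y-1}+a_{y+1}+e_j\ge n_{y-1}+n_{y+1}$.

Multiply by $\lambda_j=\Lambda_{d_j}s^{-y_j}$, where
$$(\Lambda_1,\Lambda_2,\Lambda_3)=(2.6,\ 4.65,\ 10),$$
and sum over $j$. Since $s<2$ and $\Lambda_1<\Lambda_2/\rho$, the net coefficient of $e_j$ on the left is nonnegative when $d_{j+1}\le2$. When $d_{j+1}=3$ or $j=p$, use $e_j\le B(y_j-1)$. We obtain
$$\sum_x\phi(x)n_x\le\sum_w\psi(w)B(w).\tag{6}$$
Here record $j\ge1$ contributes:

- $\lambda_j$ to $\phi(y_j)$, and $\lambda_j/2$ to $\phi(y_j\pm1)$;
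- $\lambda_j/2$ to $\psi(y_j-3)$;
- $\lambda_j$ to $\psi(y_j-2)$, if $d_j\le2$;
- $\lambda_j$ to $\psi(y_j-1)$, if $d_j=1$ and either $d_{j+1}=3$ or $j=p$.

Give a particle starting at $x$ the *score* $\phi(x)-\sum_w(\psi(w)-s^{-w})$, where $w$ runs over the sites from which it jumps. By Eq. (6), the total score is at most $\sum_wB(w)s^{-w}$. The decrease to be estimated equals $(1-\rho^{-1})[\sum_wB(w)s^{-w}-s^{-y_0}]$. It thus suffices to bound the scores from below. The numbers below are for $\rho=r_c$, and the strict inequalities between them persist nearby.

**Scores are nonnegative, except for the kicked particle.** Let $\chi(x)$ be $s^x$ times the largest partial sum of $\psi(w)-s^{-w}$ over $w=x,x+2,\dots$. Then
$$\chi(x)=s^x\psi(x)-1+\rho^{-1}\max\{0,\chi(x+2)\}.$$
Count $y_0$ as a record. A site $x\ge y_0$ has type I if $x$ is a record and $x+1$ is not. It has type II if $x+1$ is a record, and type III otherwise. Upper bounds for $s^x\psi(x)$ are as follows.

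| Records among $x+2,x+3$ | only $x+2$ | both | only $x+3$ | neither |
|---|---|---|---|---|
| $x$ of type I | 2.71 | 3.28 | 2.22 | 0 |
| $x$ of type II | 1.52 | 2.09 | 1.04 | 1.99 |
| $x$ of type III | 0 | 0.58 | impossible | 0 |
| resulting type of $x+2$ | I | II | II | III |

Backward induction gives $\chi\le4.2$, $3$ and $1.5$ for the three types.

Now take $y_0+2\le x\le y_p$.

- If $x$ is a record, then $s^x\phi(x)\ge\Lambda_1(1+s/2)>4.3$.
- If $x$ is not a record but $x+1$ is, then $s^x\phi(x)\ge\min\{\Lambda_2/2s+\Lambda_1s/2,\ \Lambda_3/2s\}>3.4$.
- Otherwise $x-1$ is a record, and $s^x\phi(x)\ge\Lambda_1s/2>1.7$.

So these particles have nonnegative scores. The only other particle that moves is the kicked one, whose score is at least $-4.2s^{-y_0}$.

**Scores of the reference profile.** Regard $u$ as a function of sites, constant on cells. Let $U(w)$ be the sum of $u$ over the sites $x\le\min(w,2K+1)$ having the parity of $w$. Put $\bar\psi(w)=\max\{\psi(w),s^{-w}\}$. Keeping only $u$ particles per site, we find that the total score is at least
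$$\frac{1+s^{-1}}{1-\rho^{-1}}\sum_{k\le K}u_k\rho^{-k}+E-4.2s^{-y_0},\qquad E=\sum_j\lambda_j\tilde u_{y_j}-\sum_w\bar\psi(w)U(w).$$
It remains to show that $E\ge c\,u_K\rho^{-K}-C(r_c-\rho)\sum_{k\le K}u_k\rho^{-k}$.

Since $n_{y_0+2}\le1$, the profile $u$ vanishes up to the cell of $y_0+2$. It is a nonnegative combination of profiles $\rho^k\mathbf 1_{k\ge k_1}$. The claim is linear in $u$, and is trivial for $k_1=K+1$. We may therefore shift coordinates and assume $u_k=\rho^k\mathbf 1_{k\ge0}$, $K\ge0$ and $y_0\le-3$.

For $0\le w\le y_p-2$ we have $\psi(w)\ge s^{-w}$, except possibly at $w=y_j-2$ and $w=y_j-4$ with $d_j=3$. At these two sites, $\bar\psi(w)$ exceeds the contribution of a record at $w+3$ by at most $2s^{-w}$. The resulting cost is at most $4\rho s^{-y_j}U(y_j-2)\le\lambda_jU(y_j-2)$. Also $\bar\psi(y_p-1)\le2s^{1-y_p}$. Hence
$$E\ge\sum_j\lambda_jH_u(y_j)-P,\qquad H_u(y)=\tilde u_y-U(y-2)-\tfrac12U(y-3),$$
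$$P=s^{1-y_p}U(y_p-1)+\sum_{w\ge y_p-1}s^{-w}U(w).$$

The function $H_u$ is $0$ for $y\le-2$, $1/2$ at $y=-1$, and $3/2$ at $y=0$. For $y\ge1$ it equals the expression in Eq. (2), with $r=\rho$, plus $3/[2(\rho-1)]>2$. So $H_u(y)\ge2-C(r_c-\rho)s^y$ there.

Moreover $\lambda_j\ge2\sum_{y_{j-1}<y\le y_j}s^{-y}$. Up to an error $C(r_c-\rho)(K+1)$, it follows that
$$\sum_j\lambda_jH_u(y_j)\ge G=s+3+4\sum_{y=1}^{y_p}s^{-y}.$$
Put $V=\sum_{i=0}^K\rho^{-i}$. Then $P=sV/(s-1)+2s(V-1)$ if $y_p$ is even, and $P=sV/(s-1)+V$ if $y_p$ is odd.

| $y_p$ | 0 | 1 | 2 | 3 | 4 | $\ge5$ |
|---|---|---|---|---|---|---|
| $G\ge$ | 4.31 | 7.36 | 9.68 | 11.45 | 12.80 | 13.83 |
| $P\le$ | 4.21 | 5.21 | 8.18 | 8.24 | 10.49 | 13.69 |

Thus $G-P$ is bounded below by a positive constant, as required. ∎

To apply the lemma repeatedly, define the *wall* as the largest cell fired so far in the layer, updated after each avalanche. *Mark* a particle permanently when its copy lies at or ahead of the wall. Every particle moved by an avalanche is then marked. Unmarked particles that are not lost coincide with their copies.

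Let $\Phi$ be the sum over marked particles of
$$W(y,t)=s^{-y}(1-\epsilon+\epsilon/\rho)^{-t}.$$
Kicks and the passage of time change $\Phi$ by the increments of a martingale $M$. Firings decrease it. Marking increases it by at most the weight of the newly marked copies, and Lemma 2 pays for this increase. The time factor in $W$ changes only by $1+o(1)$ during an avalanche.

For a prescribed history of the wall, let $\mu_k$ be the mean number of unmarked copies per site of cell $k$. It is the same on both sites. An additional kick cannot cause a copy to be marked, so
$$\mu_{k+1}\ge(\nu_{k+1}/\nu_k)\,\mu_k.\tag{7}$$

**Lemma 3.** *W.h.p., up to $\tau_1=\lfloor(1-\delta/2)\tau_c\rfloor$, all firings in the layer occur in cells $k\le z_{\delta/4}(\tau)-1$. In particular, $\epsilon T\ge\epsilon\sigma\ge\tau_1$.*

*Proof.* Take $\rho=r_c$, and consider times up to the first violation. No firing in the layer has then occurred before $0.9\ell$.

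Excluding lost particles lowers $\mu_k$ in the layer by at most $o(\mu_k)+1$. Indeed, by Eq. (3), a copy in the layer has had more than $\tau'$ kicks by some time $\tau'\ge\ell/2$ with probability at most $N^{-c}$. A copy with at most $\ell/2$ kicks at time $\ell/2$ was lost earlier with probability $o(1)$. The Markov property at $\ell/2$ gives the assertion.

There are $e^{O(\ell^2)}$ wall histories. For any fixed $\xi>0$, Chernoff's bound therefore holds simultaneously for all of them: the unmarked counts, with or without lost particles, lie within $\xi\mu_k+\ell^3$ of $\mu_k$.

Apply Lemma 2 with $u_k=[(1-\xi)\mu_k-\ell^3-1]_+$. Up to cell $z_{\delta/4}+5$, Eq. (7) gives $u_{k+1}\ge r'u_k$ with a fixed $r'>r_c$. Hence $\sum_{k\le K}u_k\rho^{-k}\le C_\delta u_K\rho^{-K}$. For small $\xi$, the relative errors are absorbed by the second term of Eq. (4).

W.h.p. no copy is ever ahead of cell $z_0(\tau)-\sqrt\ell$, and the wall advances at most $O(\ell)$ times. The weight $W(2z_0(\tau),t)$ increases with $\tau$ for $\tau\le\tau_c$, because $z_0'\le(1-1/r_c)/\ln r_c$ there. So the additive errors up to time $\tau$ total at most $S=N^{o(1)}W(2z_0(\tau),t)$, and
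$$\Phi+c\sum_{\text{wall advances}}u_KW(2K)\le M+S.\tag{8}$$

Fix an integer time horizon, and stop $M$ when $\Phi>M+S$ for the first time. One step cannot decrease $M$ by more than $\Phi$, so the stopped $M+S$ is a nonnegative martingale. It exceeds $\ell^2S$ with probability at most $\ell^{-2}$. A union bound over the horizons shows that, w.h.p., every advance satisfies
$$u_K\le N^{o(1)}r_c^{K-z_0}.\tag{9}$$

By convexity of $z_{\delta/4}$ and the ballot inequality, $\mu_k\ge\nu_k/(k+1)\ge N^{\delta/4-o(1)}$ in all cells $k>z_{\delta/4}-1$ of the layer. No avalanche can start firing in such a cell.

Stop a violating avalanche when it first fires there, so that $K\le z_{\delta/4}+2$. Then $u_K\ge N^{-o(1)}\nu_K$, while
$$r_c^{K-z_0}\le N^{o(1)}\nu_K^{\ln r_c/\ln r'}.$$
This contradicts Eq. (9). ∎

## V. Flip motion at a gentle front

Now $\tau\ge9\ell$. Consider a cell $k_0\le z_{2\delta}$ with steepness $r=r_c-\eta$ and large $\nu_{k_0}$. Here $0<\eta\le\eta_0$, where $\eta_0$ is a small absolute constant.

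The profile is *regular from $k_0$* if $|F/\bar F-1|\le c_0\eta$ in the layer from $k_0$ on, where $c_0$ is another small absolute constant. We call an avalanche a *flip* if it determines $\sigma$ and produces the reversal described in the theorem.

**Lemma 4.** *There is an absolute constant $D$ with the following property. Suppose the profile is regular from $k_0$, and the first tie at each site from cell $k_0$ on is balanced. Then an avalanche that fires in a cell $\ge k_0+D$ is a flip.*

*Proof.* **Selection of a two-site shock.** Use Eq. (5) with $B\le F$, for records a bounded distance beyond $2k_0+3$. By Eq. (2), $H(y)\ge n_y/4$ at odd sites and $|H(y)|\le C\eta n_y$ at even sites.

The case $d_j=3$ is impossible. The case $d_j=2$ requires an even site and $e_{j-1}\le C\eta n_{y_j}$. An odd record therefore has $d_j=1$ and $e_j\ge n_{y_j}/4$. All subsequent records then have $d=1$, and $e$ grows by a factor at least 1.9 per site. This cannot continue beyond a bounded distance, since $e_j\le F(y_j-1)$.

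For large $D$ there are thus consecutive even records $y$ and $y+2$, both with $d=2$. At each of them, the left-movers on the record site and the preceding site include all but $O(\eta)n_y$ of the particles that were ahead of these two sites. A balanced tie at $y$ would make this impossible at $y+2$. Hence $h_y<0$, and also $h_{y-1}<0$.

**Propagation while $r\ge1.25$.** From now on $y$ denotes the leading site of the shock, and $r$ the local steepness. If $b_y+b_{y-1}/2\ge\tilde n_y$ and both sites fire completely, then at the next step
$$b_{y+2}+\tfrac12b_{y+1}\ge\tilde n_y+n_y+\tfrac12n_{y-1}\ge(1+c\eta)\tilde n_{y+2}.$$
The last inequality holds because $(5r+2)/[r(3r+1)]>1$ for $r<r_c$. So the leading site fires again.

The second site also fires, because $b_{y-1}\ge1.3n_{y-1}$ and neither neighbor has positive $a-b$. The site $y+1$ does not fire, because $(3+r)(r-1)>1.06$ implies $\tilde n_{y+1}>F(y-2)/2$.

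Outside the layer, errors are negligible compared with these margins, by Lemma 1(a). We suppress them below. At $r=1.25$ both sites carry about four times their original occupation.

**Propagation for $r\le1.25$.** In the rest of the body, $n_{x+1}/n_x$ and $n_{x+2}/n_x$ lie in $[0.99,1.26]$. Sites $x\ge y-1$ have their original resting particles. We maintain
$$b_y+\tfrac12b_{y-1}\ge1.01\tilde n_y,\quad b_{y-1}\ge3.5n_{y-1},\quad a_{y-2}\le\tfrac12b_{y-2},\quad a_{y-3}=0.\tag{10}$$
These conditions make $h$ negative at $y$, $y-1$ and $y-2$.

If $y+1$ does not fire, the new leading site is $y+2$. Equation (10) is preserved because $n_y+n_{y-1}/2>0.27\tilde n_y$ and $4.5/1.26>3.5$.

If $y+1$ fires, then $b_y\ge2\tilde n_{y+1}\ge3.9n_y$. At least a third of the particles at $y+1$ jump, and the new leading site is $y+3$. At the next step,
$$b_{y+3}+\tfrac12b_{y+2}\ge\tfrac13n_{y+1}+\tilde n_{y+1}+\tfrac12n_y\ge1.01\tilde n_{y+3},$$
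$$b_{y+2}\ge4.9n_y,\qquad b_{y+1}\ge4.5n_{y-1}.$$
So Eq. (10) is again preserved.

**The bulk.** The cells with $\nu_k\ge N\ell^{-2}$ contain all but $O(N\ell^{-3/2})$ particles, and $r=1+o(1)$ there. Follow the two leading packets from the step at which they enter these cells, together with all packets subsequently created in front of them.

They form a contiguous block. Except at its three leading sites, neither the block nor the site just behind it has resting particles, since those sites fired in the preceding step. Every site of the block therefore keeps firing. When the block has crossed these cells, $R=-1+o(1)$.

Let $n$ be the local occupation. A leading packet creates a new one when its size reaches $(4+o(1))n$. A packet is born with size $\varphi n$, where $\varphi=1$ or $\varphi\in[1/3,2/3]$. It gains $n$ per step while leading, which lasts four or five steps, and five if $\varphi<1$. It gains $n$ per step for four or five more steps in second position. Finally it gains at most $2n/3$ left by a tie. Its final size lies between $(9-o(1))n$ and $(35/3+o(1))n$. Since the original peak is of order $N\ell^{-1/2}$, the amplitude ratio follows. ∎

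Next we show that failed avalanches cannot keep the front sharp. Put $v=0.62$. The history is *confined by* $(\tau,z)$ if every firing in the layer at a time $\tau'\le\tau$ was in a cell below $z-v(\tau-\tau')$.

**Lemma 5.** *Fix $\eta_1\in(0,\eta_0)$. There are an integer $\Theta$ and constants $c_1,C_1>0$ with the following property.*

*Let $\tau_0\in[9\ell,10\ell-\Theta]$ be an integer. Let $z\le z_\delta(\tau_0)+O(1)$ satisfy $\tau_0/z=r=r_c-\eta$, with $\eta\in[\eta_1,\eta_0]$. Put $A=\nu_{\lceil z\rceil}(\tau_0)$. Outside an event of probability $C_1A^{-c_1}$, confinement by $(\tau_0,z)$ implies one of two outcomes:*

- *a flip occurs by $\tau_0+\Theta$;*
- *the history is confined by $(\tau_0+\Theta,z+0.7\Theta)$, and the profile is then regular, with $c_0/2$ in place of $c_0$, from a cell $\le z+0.7\Theta+C_1$.*

*Proof.* Set $\xi=c_0\eta/20$. Call a particle *old* if it is lost, or if its copy was below the confining line before $\tau_0$. By Eq. (3), we can choose $D_0$ so that old copies have mean fraction at most $\xi$ in every cell of the layer from $\lceil z\rceil+D_0$ on.

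Relabel that cell as 0, and let $A$ now denote its mean occupation. Write $\theta=\tau-\tau_0$. Restart the marking with the wall at 0. Take $\rho=r-\eta$, and normalize $W$ to be $1/A$ at the origin. For bounded $k$ and $\theta$,
$$\nu_kW(2k)=(1+o(1))e^{\kappa(k-v_1\theta)},\qquad \kappa=\ln\frac r\rho\asymp\eta,\qquad v_1=\frac{\rho^{-1}-r^{-1}}\kappa<0.6.$$
Let $Z\ge1$ be the least integer such that the wall has stayed below $Z+v\theta$.

We work while the wall is below a constant $K_0$, chosen after $\Theta$. For any fixed $\xi'>0$, the following hold outside an event of probability $O(A^{-c_1})$.

1. Unmarked counts in cells $\le K_0+1$, with or without old particles, are within $\xi'A$ of their means, for all wall histories.
2. The profile is regular, with $c_0/2$, from cell $Z+v\theta+C\ln(1/\eta)$ on. The first ties there are balanced.
3. We have $\Phi(0)\le C/\kappa$ and $\sup M\le1$, and every particle that is marked has weight at most $\xi'$.

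For item 1, a wall history is specified by boundedly many times. Cumulative unmarked counts are monotone in these times and in $\theta$. So a fixed fine grid and Chernoff's bound suffice.

For item 2, $F$ lies between the count of all copies and the count of copies that are not old and stayed at or beyond the line $Z+v\theta$. By Eq. (3), the two means differ by a fraction at most $2\xi$. Apply Chernoff's bound on a time grid, for each of the finitely many values of $Z$. Sum over cells, whose occupations grow geometrically. The same summation handles the ties.

For item 3, choose $p\in(1,2]$ with $\rho^p<r$. The $p$th powers of the initial weights of the copies in cells $\le K_0$ have expected sum $O(A^{1-p})$. Weights grow by at most a constant factor during the interval. The claims follow from Doob's inequality and the bound $\mathbb E|\sum X_i|^p\le C\sum\mathbb E|X_i|^p$ for martingale differences [9]. The term $C/\kappa$ comes from the mean $\sum_{k\le0}e^{\kappa k}$.

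Apply Lemma 2 with $u_k=[(1-2\xi)\mu_k-\xi'A-1]_+$. Choose $\xi'$ so that all additive errors total at most one. The analogue of Eq. (8) is
$$c\sum_{\text{wall advances}}u_KW(2K)\le\frac C\kappa+C\eta\sum_k e^{\kappa(k-v_1\vartheta_k)},\tag{11}$$
where $\vartheta_k$ is the time at which the wall passed cell $k\ge1$. The constants $c,C$ are absolute.

Suppose there is no flip. Let $\theta_j$ be the time of the $j$th increase of $Z$, and $Z_j$ its new value. By item 2 and Lemma 4, each increase is at most $\Delta=C\ln(1/\eta)$. Put $x_j=Z_j+(v-v_1)\theta_j$.

At such an increase, the ballot inequality gives $\mu_K\ge(1-0.6/0.62)\nu_K$. So the corresponding term on the left of Eq. (11) is at least $ce^{\kappa x_j}$. The cells passed by then satisfy $k\le Z_j+v\theta_j$ and $\vartheta_k\ge(k-Z_j)/v$. So the sum on the right is at most $(C/\kappa)e^{\kappa x_j}$. Therefore
$$S_j=\sum_{i\le j}e^{\kappa x_i}\le C\bigl(\kappa^{-1}+e^{\kappa x_j}\bigr).$$

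Since $S_j\ge j$, we have $e^{\kappa x_j}\ge S_j/2C$ for $j\ge j_0=\lceil2C/\kappa\rceil$. Thus $S_j$ grows geometrically, and $\kappa x_j\ge c(j-j_0)$. On the other hand, $x_j\le1+j\Delta+\theta_j$. The product $\kappa\Delta=O(\eta\ln(1/\eta))$ is small if $\eta_0$ is small. Hence $j\le2j_0+C\kappa(1+\theta_j)$, and
$$Z\le C_0+0.04\,\theta,$$
where $C_0$ does not depend on $\Theta$.

Choose $\Theta$ with $1+D_0+C_0\le0.04\Theta$, and $K_0>C_0+\Theta+\Delta+2$. By induction over the advances, the wall stays below $K_0$, and the stated confinement follows. ∎

**Lemma 6.** *Suppose that at an integer time before $\sigma$ the profile is regular, with $c_0/2$, from a cell $k_0$. Assume that $\eta\in[\eta_1,\eta_0]$ and that $\nu_{k_0}$ lies between two large constants. Then there is an event of conditional probability at least $p_0>0$, independent of $N$, on which a flip occurs within unit time.*

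*Proof.* Take a large integer $Q$ and put $r'=r_c-\eta/2$. Define a ramp beginning at cell $k_0+1$. Its first $3Q$ cells hold one particle each, on the even site. The following cells hold $\lfloor Qr'^j\rfloor$ particles per site, for $j=0,1,\dots$.

Let $F_*$ count the actual particles from cell $k_0+1$ on. Our target is the profile with cumulative count $\min(F_*,F_{\rm ramp})$. For large $Q$, it follows the ramp up to a large value of $j$. It agrees with $F_*$ after a bounded distance, since $r'>r$.

The target is reached by boundedly many kicks: move the excess from $y$ to $y+2$, in increasing order of $y$. Each landing site still holds at least two particles, so nothing fires.

Prescribe these kicks, and then one kick of the first ramp particle, in separate parts of a short fixed time interval. Forbid other errors in a sufficiently long but bounded range of cells. This has probability bounded below. By Chernoff's bound, the kicks farther back preserve regularity with probability at least $1/2$.

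The last kick causes a tie between two particles, and both jump with probability $1/4$. They collect all $3Q$ single particles. In units of $Q$, the fields at the even site $y$ of ramp cell $j$ and at its neighbors are, up to small errors,
$$h_y\le-0.9,\qquad h_{y-1}=0.58-0.72r'^{\,j-1},\qquad h_{y+1}=1.67r'^j-0.81.$$
For $j=0$ the site $y-1$ is empty. Thus a two-site shock forms and collects everything in its path.

Near and beyond the junction with $F_*$, the target has relative error $O(c_0\eta)$ from a profile that is constant on cells, with successive ratios between $r-o(1)$ and $r'$. The three signs therefore persist. The shock enters the regular profile, and Lemma 4 applies. ∎

*Proof of the theorem.* By Lemma 3, the history is w.h.p. confined by $(\tau_1,z_\delta(\tau_1))$. To see this, use the convexity of $z_\delta$, the absence of firings before $0.9\ell$, and
$$z_\delta(\tau_1)\approx5.62\ell>v(\tau_1-0.9\ell)\approx5.44\ell.$$
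The steepness at this point is below $r_c$ by an amount of order $\delta$.

Apply Lemma 5 repeatedly along the line of slope 0.7 through this point. Along the line, $\ln\nu$ decreases at rate
$$1-r^{-1}-0.7\ln r+o(1)>0.03,$$
and $\eta$ remains of order $\delta$. Within time $O(\delta\ell)$ we reach the last point at which $\nu$ exceeds a given large constant $A$. The error probabilities sum to $O(A^{-c_1})$. Except with this probability plus $o(1)$, either a flip has occurred or the hypothesis of Lemma 6 holds at the final time.

Shifting the line by suitable bounded amounts gives any fixed number $J$ of distinct final times, each with this property. By Markov's inequality, except with probability $O(A^{-c_1})+o(1)$, either a flip occurs or at least $J/2$ of these times satisfy the hypothesis of Lemma 6. Hence
$$\Pr[\text{no flip by }(1+C\delta)\tau_c]\le O(A^{-c_1})+(1-p_0)^{J/2}+o(1).$$
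Let $N$, $J$ and $A$ tend to infinity, in this order. Lemma 3 gives the matching lower bound, and $\delta$ is arbitrary. Since $\epsilon e^{2g}\to1$, the limit follows. The remaining statements follow from Lemmas 1 and 4, with $t_-$ the step before the flip begins. ∎

## VI. Summary and discussion

We have shown that a two-site solitary wave in the Ising-type Vicsek model first reverses at $T\sim c_*e^{2g}\ln N$ at low noise. While the front is steeper than $r_c$, a weighted count of disturbed particles prevents every avalanche from entering the wave. Once the front is gentler, failed avalanches cannot restore its steepness, and a two-site shock crosses the wave. The prefactor of $e^{2g}$ thus grows logarithmically with $N$ and needs no fitted threshold.

In the bulk, the shock adds one new site every four or five steps, which fixes the compression. The ratio of the amplitudes before and after the flip is asymptotically between 0.083 and 0.112. This may be compared with the measured value 0.12 and the mean-field value 0.065 of Ref. [6].

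The theorem concerns the first reversal, in probability, with $g$ of order $\ln N$. It does not cover the stationary average at fixed $g$ on a short ring, which was simulated in Ref. [6]. At $N=5000$ the leading term is $82e^{2g}$, about twice the value measured there, and we claim no accuracy at that size. Successive reversals would require control of the far tails of the compressed wave. That problem, the case of fixed $g$, and the two-dimensional model remain open.

## References

[1] T. Vicsek, A. Czirók, E. Ben-Jacob, I. Cohen, and O. Shochet, Phys. Rev. Lett. **75**, 1226 (1995).

[2] O. J. O'Loan and M. R. Evans, J. Phys. A **32**, L99 (1999).

[3] J. R. Raymond and M. R. Evans, Phys. Rev. E **73**, 036112 (2006).

[4] A. P. Solon and J. Tailleur, Phys. Rev. Lett. **111**, 078101 (2013).

[5] B. Benvegnen, H. Chaté, P. Krapivsky, J. Tailleur, and A. Solon, *Flocking in one dimension: asters and reversals*, arXiv:2209.06671.

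[6] H. Sakaguchi and K. Ishibashi, *Flip motion of solitary wave in an Ising-type Vicsek model*, arXiv:1910.13130.

[7] L. Takács, *Combinatorial Methods in the Theory of Stochastic Processes* (Wiley, New York, 1967).

[8] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[9] B. von Bahr and C.-G. Esseen, Ann. Math. Stat. **36**, 299 (1965).
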